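\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Fintushel-Stern knot surgery without handlebody pictures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short self-contained proofs of Akbulut's theorems that knot surgery in a cusp does not distinguish a knot from its mirror image, and that it is undone by one connected sum with $S^2\times S^2$. We extend the second theorem to both $S^2$-bundles over $S^2$, assuming only that the meridian of the knot is null-homotopic outside the torus.
\end{abstract}

\maketitle

\section{Introduction}

Fix a knot $K\subset S^3$ with exterior $E_K$, and a torus $T$ with trivial normal bundle in a connected smooth $4$-manifold $X$. Fintushel and Stern \cite{FS} replaced a neighborhood of $T$ by $E_K\times S^1$, and showed that the result $X_K$ can be an exotic copy of $X$. When $T$ is a fiber in a cusp, Akbulut \cite{A} deduced from a handlebody of $X_K$ that
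$$X_K=X_{-K}\qquad\text{and}\qquad X_K\#(S^2\times S^2)=X\#(S^2\times S^2),$$
where $-K$ is the mirror image and $=$ means diffeomorphic. Here we prove both statements directly. The first takes two formulas. The second comes from one observation: after adding $S^2\times S^2$, we may put a full twist in any \emph{odd} number of strands of $K$. We use no Kirby diagram, no $5$-dimensional cobordism and no assumption on $\pi_1(X)$, and we do not separate the spin case from the non-spin case.

Auckly \cite{Au} proved the stabilization theorem for the twisted bundle. Baykur and Sunukjian \cite{BS} gave a proof by round handles and crossing changes, which for spin $X$ also yields the twisted bundle. Baykur \cite{B} treated $S^2\times S^2$, for simply connected $X$ and $X-T$, by the fiber sum cobordism of Mandelbaum, Moishezon and Gompf. (His main argument glues the meridian of $T$ to the meridian of $K$; the gluing to the longitude is discussed in a remark, using an extra round handle and a handle cancellation.) Our proof combines the mechanism of \cite{BS}, which is Lemma 1.1 below, with the twists on one and three strands that Tange \cite{T} used for the double of the cusp. The use of odd twists to respect a spin structure goes back to Kaplan \cite{K}.

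We begin by fixing the gluing. Identify the neighborhood of $T$ with $T^2\times D^2$, and let $X^\circ$ be its closed complement. Write $\partial X^\circ=a\times b\times m$, where $T^2=a\times b$ and $m=\partial D^2$. Orient $K$, and let $\mu,\lambda$ be its meridian and longitude. For $n\in\mathbb Z$ define
$$X(K,n)=X^\circ\cup(E_K\times S^1),\qquad a\mapsto\mu,\quad b\mapsto S^1,\quad m\mapsto\lambda+n\mu .$$
Then $X_K=X(K,0)$, and $X(U,0)=X$ for the unknot $U$. Every gluing that takes $m$ to $\lambda$ has this form, up to isotopy, for a suitable identification with $T^2\times D^2$.

The cusp $C$ is $T^2\times D^2$ with $2$-handles attached along copies of $a$ and $b$, each with framing $-1$ relative to the product framing. The tori $T^2\times pt$ are regular fibers of its elliptic fibration. If $T^2\times D^2\subset C\subset X$ with these coordinates, we call the gluing \emph{standard}. This is the gluing drawn in \cite{A}. Other gluings are discussed in Section 2.1.

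Write $Z[\gamma]$ for the surgery of a $4$-manifold $Z$ along a framed circle $\gamma$. A framed knot $\gamma$ in a $3$-manifold $Y$ is regarded as the circle $\gamma\times 1\subset Y\times S^1$, with the $S^1$ direction added to its framing. Since $\pi_1SO(3)=\mathbb Z_2$, only the parity of the framing then matters.

\begin{lem}
Let Dehn surgery on a framed knot $\gamma\subset Y$ give $Y'$, with dual framed knot $\gamma'$. Then $(Y\times S^1)[\gamma]=(Y'\times S^1)[\gamma']$ relative to the boundary.
\end{lem}

\begin{proof}
Cut $Y\times S^1$ along $Y\times\{\pm1\}$ into two copies of $Y\times I$. The cut divides the $D^2\times S^2$ of the surgery into two copies of $D^2\times D^2$, one attached to each $Y\times I$ as a $2$-handle along $\gamma$. So $(Y\times S^1)[\gamma]$ consists of two copies of the trace of the Dehn surgery, glued along both ends $Y$ and $Y'$. Read from its other end, this trace is the trace of $\gamma'$.
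\end{proof}

Let $B_e$ denote $S^2\times S^2$ for even $e$, and the twisted bundle for odd $e$. We recall the effect of surgery on a null-homotopic circle (cf.\ \cite[\S5.2]{GS}). Suppose $\gamma\subset Z$ bounds an immersed disk. Frame $\gamma$ by the vector pointing into the disk and two vectors normal to the disk, and let $e$ be the normal Euler number of the disk relative to these two. Then $Z[\gamma]=Z\#B_e$. Indeed, shrinking $\gamma$ across the disk is generically an isotopy, and it ends at a small round circle with framing $e$.

\begin{lem}
Suppose $a$ bounds an immersed disk $\Delta\subset X^\circ$ with normal Euler number $\delta$ relative to the product framing. Let $\gamma\subset E_K$ have framing $k$ and bound an embedded disk $D\subset S^3$ which meets $K$ transversally in $j$ points. Then
$$X(K,n)[\gamma]=X(K,n)\#B_{k+j\delta}.$$
\end{lem}

\begin{proof}
The normal bundle of the punctured disk $D\cap E_K$ in $E_K\times S^1$ is trivialized by the normal of $D$ and the $S^1$ direction. This induces the framing $0$ on $\gamma$, and the product framing on the other $j$ boundary circles, which are parallel to $a$. Capping these with copies of $\Delta$ gives an immersed disk with Euler number $j\delta$. This settles the case $k=0$, and changing $k$ by one exchanges the two framings of $\gamma$.
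\end{proof}

The last ingredient is a fact about knots due to Ohyama \cite{O}. We give a short proof. Its first half borrows a picture from Adams \cite{Ad}, and its second half is the checkerboard argument of Shimizu \cite{S}.

\begin{lem}
Every knot can be unknotted by full twists on three strands.
\end{lem}

\begin{proof}
Three strands passing through one point of a diagram form a half twist about the strand of middle height. Reversing the order of their heights gives the opposite half twist, so this reversal is a full twist on three strands.

Take a reduced diagram of $K$ on $S^2$, so that each region $R$ is an embedded polygon. Lay a circle $S$ on top of the diagram, passing through the corners of $R$ and otherwise running just outside $R$. Join $S$ to an edge of $R$ by a short band. Since $S$ lies above everything, the knot is still $K$. Now reverse the heights at each corner of $R$. Then $S$ lies below everything, so it can be removed again. The net effect is to change the crossings at the corners of $R$.

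Given a crossing $x$, follow the diagram from $x$ until it first returns to $x$. Color the complement of this loop as a checkerboard, and apply the above move to every region of the diagram that is colored black. The loop turns at $x$ and goes straight through any other crossing it meets. So $x$ has an odd number of black corners, and every other crossing has an even number. Hence we have changed $x$ alone, and crossing changes unknot $K$.
\end{proof}

\section{Applications}

Applied to a chiral knot, the first theorem is Akbulut's counterexample to the conjecture of \cite{FS} that $X_K$ determines $K$ when $X$ is the $K3$ surface. The monodromy of the cusp was used for such questions by Akaho \cite{Ak}. The proof below is that idea, with the monodromy replaced by a formula.

\begin{thm}
$X_K=X_{-K}$. More precisely, every knot surgery on $T$ using $K$ is also one using $-K$, and in a cusp the standard gluing may be used for both.
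\end{thm}

\begin{proof}
Let $r$ be a reflection of $S^3$, and orient $-K=r(K)$ by $r$. The map
$$E_K\times S^1\to E_{-K}\times S^1,\qquad (p,e^{i\theta})\mapsto(r(p),e^{-i\theta})$$
is an orientation preserving diffeomorphism. In the coordinates $T^2\times\partial D^2$ its boundary value is $\iota(z,w)=(-z,w)$. As $\iota$ preserves $m$, this proves the first claim.

For the second claim we extend $\iota$ over $X^\circ$. The cusp $C$ is the family of projective cubics $y^2=x^3+t$, $|t|\le1$, and we may assume that the coordinates on $T^2\times D^2$ respect the group law of the fibers. The unit circle acts on $C$ by
$$u\cdot(x,y,t)=(u^2x,\,u^3y,\,u^6t).$$
The element $u=-1$ is the inversion of each smooth fiber, so it extends $\iota$ over $C\cap X^\circ$. On $\partial C$ the action gives an isotopy from this map to the identity. Using the isotopy in a collar, we extend by the identity outside $C$.
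\end{proof}

\begin{thm}
For any $X$ containing a cusp, and the standard gluing,
$$X_K\#(S^2\times S^2)=X\#(S^2\times S^2).$$
\end{thm}

\begin{proof}
Let $\gamma$ bound a disk meeting $K$ in an odd number $j$ of points, and give $\gamma$ the framing $\pm1$. Dehn surgery on $\gamma$ puts a full twist in these $j$ strands. It turns the framed knot $(K,n)$ into a framed knot $(K',n')$ in $S^3$, where $n'=n\mp\operatorname{lk}(\gamma,K)^2$. The dual knot $\gamma'$ encircles the same $j$ strands and has framing $\mp1$.

The $2$-handle of $C$ along $a$ provides a disk $\Delta$ with $\delta=-1$, and $\pm1-j$ is even. So Lemmas 1.2 and 1.1 give
$$X(K,n)\#(S^2\times S^2)=X(K,n)[\gamma]=X(K',n')[\gamma']=X(K',n')\#(S^2\times S^2).$$
By Lemma 1.3, twists with $j=3$ take $(K,0)$ to some $(U,n)$. Twists with $j=1$ then take $(U,n)$ to $(U,0)$, and $X(U,0)=X$.
\end{proof}

\begin{rem}
Lemma 1.2 explains why three strands are used. In a cusp, a crossing change ($j=2$, $k=\pm1$) produces the twisted bundle. So does surgery on the $0$-framed meridian ($j=1$, $k=0$), which is how we read the exchange of a dot for a zero in \cite{A}. The distinction matters when $X$ is spin, as the $K3$ surface is.
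\end{rem}

\subsection{The twisted bundle and other gluings}

In Theorem 2.2 the cusp served only to provide the disk $\Delta$. The next theorem covers the standard gluing in any $X$. It also covers every gluing when $X-T$ is simply connected, which is the setting of \cite{FS} and \cite{B}.

\begin{thm}
If $a$ is null-homotopic in $X^\circ$, then $X_K\#B_e=X\#B_e$ for both parities of $e$.
\end{thm}

\begin{proof}
Choose an immersed disk $\Delta\subset X^\circ$ bounded by $a$, with Euler number $\delta$. The proof of Theorem 2.2 applies unchanged with $B_{\delta+1}$ in place of $S^2\times S^2$. For the other parity, let $\gamma$ be a $0$-framed meridian of $K$. By Lemma 1.2 we have $X_K[\gamma]=X_K\#B_\delta$, so it suffices to show that $X_K[\gamma]$ does not depend on $K$.

Let $V$ be the exterior of $\gamma$ in $S^3$. We regard $V$ as a fixed solid torus, and $K$ as its core with a local knot tied in it. In the $0$-surgery of $S^3$ along $K$, the dual knot and $\gamma$ are parallel framed knots, so an isotopy exchanges them. Hence $0$-surgery on $K\subset V$ gives $E_K$, with dual knot $\gamma$ (this is the description of $E_K$ used in \cite{FS}). The meridian and longitude of $V$ become $\mu$ and $\lambda$, whatever $K$ is. By Lemma 1.1,
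$$X_K[\gamma]=Z[K],\qquad Z=X^\circ\cup(V\times S^1),$$
where $Z$ does not depend on $K$, and $K$ has framing $0$. Crossing changes in $V$ take $K$ to the core. Each of them is an isotopy in $V\times S^1$ and changes the framing by $\pm2$. So $Z[K]=Z[U]$.
\end{proof}

\begin{rem}
The stabilization theorem does require a condition on the gluing, even in a cusp. Take $X=C$ and glue by $a\mapsto\mu+\lambda$, $b\mapsto S^1$, $m\mapsto\lambda$. The result is $E_K\times S^1$ with $2$-handles attached along $\mu+\lambda$ and the $S^1$ factor. Its fundamental group is that of the $+1$ surgery on $K$, which is nontrivial for the trefoil, whereas $C$ is simply connected.
\end{rem}

\begin{thebibliography}{BS}

\bibitem[Ad]{Ad} C. Adams, \emph{Triple crossing number of knots and links}, J. Knot Theory Ramifications 22 (2013), 1350006.

\bibitem[Ak]{Ak} M. Akaho, \emph{A connected sum of knots and Fintushel-Stern knot surgery on 4-manifolds}, Turkish J. Math. 30 (2006), 87--93.

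\bibitem[A]{A} S. Akbulut, \emph{Variations on Fintushel-Stern knot surgery on 4-manifolds}, Turkish J. Math. 26 (2002), 81--92.

\bibitem[Au]{Au} D. Auckly, \emph{Families of four-dimensional manifolds that become mutually diffeomorphic after one stabilization}, Topology Appl. 127 (2003), 277--298.

\bibitem[B]{B} R. \.{I}. Baykur, \emph{Dissolving knot surgered 4-manifolds by classical cobordism arguments}, arXiv:1704.04491.

\bibitem[BS]{BS} R. \.{I}. Baykur and N. Sunukjian, \emph{Round handles, logarithmic transforms and smooth 4-manifolds}, J. Topol. 6 (2013), 49--63.

\bibitem[FS]{FS} R. Fintushel and R. Stern, \emph{Knots, links, and 4-manifolds}, Invent. Math. 134 (1998), 363--400.

\bibitem[GS]{GS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[K]{K} S. Kaplan, \emph{Constructing framed 4-manifolds with given almost framed boundaries}, Trans. Amer. Math. Soc. 254 (1979), 237--263.

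\bibitem[O]{O} Y. Ohyama, \emph{Twisting and unknotting operations}, Rev. Mat. Univ. Complut. Madrid 7 (1994), 289--305.

\bibitem[S]{S} A. Shimizu, \emph{Region crossing change is an unknotting operation}, arXiv:1011.6304.

\bibitem[T]{T} M. Tange, \emph{The link surgery of $S^2\times S^2$ and Scharlemann's manifolds}, arXiv:1011.5308.

\end{thebibliography}

\end{document}
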